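# ARBITRARY DYNAMICS IN LARGE NETWORKS OF INTERACTING TCP CONNECTIONS

Claude

*Autonomous unpublished manuscript*

The mean-field model of Graham and Robert for permanent TCP connections is studied over long times. All connections use the same halving rule, each node adds a delay and a loss rate which are nondecreasing in its load, and the feedback is instantaneous. This model is shown to be dynamically universal. For every dissipative differential equation in a cube there is such a network in which, from any initial state and for all large times, the mean throughputs of almost all connections follow an approximate solution of the equation. Exact periodic solutions and chaotic invariant sets are obtained, and finite networks follow the same dynamics for a time which is exponential in the number of connections. The topologies whose equilibrium is unique for all nondecreasing loss rates are characterized by a determinant condition. It fails for a line of three nodes, which disproves a conjecture of Graham, Robert and Verloop.

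**1. Introduction.** The performance of a large network of TCP connections is usually predicted in two steps. The number of connections is sent to infinity, and the limiting evolution is then replaced by its equilibrium. Graham and Robert [11] justifies the first step for a general multi-class network, and identifies the equilibria with the solutions of a finite-dimensional fixed point equation. The second step raises two questions.

(1) *Uniqueness.* Graham, Robert and Verloop [12] proves that the equilibrium is unique for certain trees, lines and rings. It conjectures that this holds for every topology when the loss rates increase with congestion.

(2) *Convergence.* Cyclic behavior is mentioned in [11] as a possibility suggested by simulations, and the long-time behavior of the model is among the open questions of Chafaï, Malrieu and Paroux [6]. Exponential convergence is known for an isolated connection (Bardet et al. [4]) and for a mean-field version with weak interaction (Monmarché [16]).

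Positive answers are suggested by the deterministic theory of Kelly, Maulloo and Tan [13], in which the network maximizes a concave function. Oscillations of TCP have been attributed to delayed feedback (Baccelli, McDonald and Reynier [2], Low et al. [15]) or to losses caused by overflowing buffers (Veres and Boda [20], Baccelli and Hong [1]). The model of [11] has neither feature.

In this paper both questions are answered in the negative, for the natural parameters proposed in [11]: the round trip time of a connection includes the queueing delays along its route, and its loss rate is the sum of the loss rates along its route.

*Universality.* The main result, Theorem 4.4, shows that monotonicity puts essentially no restriction on the dynamics. Given a vector field $F$ pointing into the cube $[1,2]^D$ and $\varepsilon>0$, a network is constructed in which all but a fraction $\varepsilon$ of the connections belong to $D$ groups. For *every* initial state, after a fixed time and forever, the mean throughputs of these groups stay within $\varepsilon$ of a path $y$ such that $\|\dot y-F(y)\|\le\varepsilon$. Exact cycles and horseshoes follow, and the finite Markov network behaves in the same way for an exponentially long time.

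The networks are large and their parameters are spread over many orders of magnitude. The theorem describes what the usual assumptions allow, and says nothing about how often this occurs in practice. Bistability, however, already occurs with three nodes and three classes.

*Two congestion signals.* A connection with a short round trip time and a high loss rate reacts quickly, and mainly to queueing delays. One with a long round trip time and a low loss rate reacts slowly, and mainly to losses. Two connections can therefore share a node while only one of them feels the other. Tang et al. [19] discovered that two *different* protocols, reacting to different signals, can have several equilibria. Here a single protocol produces both behaviors, and the asymmetry is used to build feedback circuits.

Universality theorems go back to Smale [18] for competing species. See Cybenko [7] and Funahashi and Nakamura [10] for neural networks. The specific difficulty here is that the state of a class is a distribution, and the equation for its mean is not closed. A dissipation inequality in Wasserstein distance is used to keep the shape of this distribution fixed for all times, so that its mean acts as an integrator.

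*Outline of the paper.* Section 2 gives estimates for a single connection and Section 3 defines the networks. The universality theorem is proved in Section 4 and transferred to finite networks in Section 5. Section 6 characterizes the topologies with a unique equilibrium.

**2. A connection with time-dependent parameters.** The multiplicative factor is $1/2$ throughout. An *input* is a pair $(a,\beta)$ of continuous functions on $\mathbb R_+$, bounded above and bounded away from $0$. The throughput of a connection with this input solves

$$dW(t)=a(t)\,dt-\tfrac12W(t-)\,\mathcal N([0,\beta(t)W(t-)],dt),\tag{2.1}$$

where $\mathcal N$ is a Poisson process on $\mathbb R_+^2$ with Lebesgue intensity. Its generator is $\Omega_tf=a(t)f'+\beta(t)\Gamma f$, with $\Gamma f(x)=x(f(x/2)-f(x))$.

Initial laws belong to the set $\mathcal P$ of laws on $\mathbb R_+$ with a finite third moment. The law of $W(t)$ is $\mu_t$, its moments are $M_q$, and its mean is $m=M_1$. The norm $\|\cdot\|$ of a vector is the maximum norm. The Wasserstein distances $\mathcal W_1$ and $\mathcal W_2$ are attained by the monotone coupling, so the Cauchy–Schwarz inequality gives

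$$\mathcal W_2(\mu,\mu')^4\le\mathcal W_1(\mu,\mu')\,(M_3(\mu)+M_3(\mu')).\tag{2.2}$$

Since $W(t)\le W(0)+t\sup a$, Dynkin's formula applies conditionally on $W(0)$. It gives

$$\dot M_q=qaM_{q-1}-(1-2^{-q})\beta M_{q+1},\qquad q=1,2,3.\tag{2.3}$$

If $a/\beta\le4$ and $M_3\ge64$, Jensen's inequality yields $\dot M_3\le-\beta M_3^{4/3}/8$. Hence

$$\text{if }a/\beta\le4,\text{ the bound }M_3\le64\text{ is preserved, and it holds once }\textstyle\int_0^t\beta\ge6.\tag{2.4}$$

For $a=\beta=1$ the invariant law $\pi$ has a continuous density $H$ with a Gaussian tail, and mean $\psi\approx1.31$ (see Dumas, Guillemin and Robert [8]). By (2.3), $M_2(\pi)=2$ and $M_3(\pi)=8\psi/3<4$. Invariance is expressed by

$$H(x)=\int_x^{2x}yH(y)\,dy.\tag{2.5}$$

The support being unbounded, this shows that $H>0$ on $(0,\infty)$. The image $\pi_\rho$ of $\pi$ under multiplication by $\sqrt\rho$ has mean $\psi\sqrt\rho$, and it is invariant for every input such that $a/\beta\equiv\rho$.

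The first lemma adapts the coupling estimate of [6] to different inputs.

LEMMA 2.1. *Let $W$ and $W'$ be driven by the same Poisson process, with inputs $(a,\beta)$ and $(a',\beta')$, possibly random and predictable. The drift of $|W-W'|$ is at most*

$$|a-a'|+\tfrac12|\beta-\beta'|W'^2-\tfrac12\beta|W-W'|^2.$$

*For a deterministic input, $\rho>0$ and $s<t$,*

$$\mathcal W_1(\mu_t,\pi_\rho)\le\Big(2\sup_{[s,t]}|a/\beta-\rho|\Big)^{1/2}+2\Big(\int_s^t\beta\Big)^{-1}.\tag{2.6}$$

PROOF. Suppose that $\beta=\beta'$ and that the positions are $x\le y$. The jumps contribute

$$\beta(y-x)\big(-x/2+|x-y/2|-(y-x)\big).$$

This equals $-\frac32\beta(y-x)^2$ if $x\ge y/2$, and it is at most $-\frac12\beta(y-x)^2$ otherwise. Replacing $\beta$ by $\beta'$ for $W'$ affects a set of marks of length $|\beta-\beta'|W'$, and each of them changes the distance by at most $W'/2$.

For (2.6), take $W'$ with law $\pi_\rho$ and input $(\rho\beta,\beta)$, and let $\eta$ be the supremum in (2.6). Then $\Delta=\mathbb E|W-W'|$ satisfies $\dot\Delta\le\beta(\eta-\Delta^2/2)$. The bound $\Delta\le\sqrt{2\eta}$ is therefore preserved, and while it fails $(\Delta-\sqrt{2\eta})^{-1}$ increases at rate at least $\beta/2$. □

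*A dissipation inequality.* The next lemma is the elementary part of the estimate.

LEMMA 2.2. *Let $T:\mathbb R_+\to\mathbb R_+$ be nondecreasing, let $V$ be a primitive of $v(x)=T(x)-x$, and set*

$$\phi(y)=\inf_{z\ge0}\big[V(z)+\tfrac12(y-z)^2\big],$$

$$\Theta(x)=T(x)\big[\phi(T(x))-\phi(T(x)/2)\big]-x\big[V(x)-V(x/2)\big].$$

*Then, for every $y>0$,*

$$\int_{y/2}^y\Theta\ge10^{-3}\Big(\int_{y/2}^y|v|\Big)^2.$$

PROOF. Both sides are homogeneous of degree $4$ under dilations, and adding a constant to $V$ does not change $\Theta$. One may thus assume that $y=2$ and $V(1)=0$. The function minimized in $\phi(y)$ has derivative $T(z)-y$, so $\phi(T)=V+v^2/2$ and

$$\Theta=\tfrac12Tv^2+vV-T\phi(T/2)+xV(x/2).$$

On $[1,2]$ define $w=(x^2+2V)^{1/2}$, so that $w(1)=1$ and $ww'=T$. Put

$$\tilde w=w\wedge2,\quad e=\tilde w-x,\quad b=V(2),\quad P=\int_1^2v^+,\quad |f|_T^2=\int_1^2Tf^2,\quad I=\int_1^2\Theta.$$

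Choose $z=\tilde w/2$ in the definition of $\phi(T/2)$. The change of variable $s=w(x)$ and $V(1)=0$ give $\int_1^2TV(\tilde w/2)=\int_1^{\tilde w(2)}sV(s/2)\,ds$. Consequently

$$2I\ge|v|_T^2-\tfrac14|v-e|_T^2+b^2+2\int_{\tilde w(2)}^2sV(s/2)\,ds.\tag{2.7}$$

Since $T\ge x$ where $v>0$, one has $P^2\le(\ln2)|v|_T^2$. Also $\int_1^2|v|=2P-b$ and $w(2)^2=4+2b$. On the set $\{w\le2\}$ one has $e=2V/(w+x)$, and

$$\int_{\{w\le2\}}\frac{4T}{(w+x)^2}\,dx\le\int_1^2\frac{4s}{(1+s)^2}\,ds\le1.\tag{2.8}$$

*Case $b\ge0$.* The integral in (2.7) vanishes and $|V|\le P$ on $[1,2]$. Let $x_1$ be the first point where $w=2$. On $[x_1,2]$,

$$0\le e\le2-x_1=\frac{2V(x_1)}{2+x_1}\le\frac{2P}3,\qquad e\le1,\qquad\int_{x_1}^2T=b.$$

With (2.8), this gives $|e|_T^2\le P^2+2bP/3$. Hence

$$2I\ge\tfrac12|v|_T^2-\tfrac12|e|_T^2+b^2\ge\Big(\frac1{2\ln2}-\frac12-\frac1{36}\Big)P^2\ge\frac{P^2}6.$$

This suffices, because $\int_1^2|v|\le2P$.

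*Case $b<0$.* Now $\tilde w=w$ and $\int_1^2T<3/2$, so $T\le3/2$ on $[0,1]$. For $1\le s\le2$,

$$-V(s/2)\le\int_{s/2}^1(\tfrac32-z)\,dz=\frac{(2-s)(4-s)}8\le\frac{4-s^2}8.$$

The last term of (2.7) is therefore at least $-b^2/4$. Next, $|V(x)|\le|b|+\int_x^2|v|$, and the monotonicity of $T$ gives $T(x)(\int_x^2|v|)^2\le(2-x)|v|_T^2$. Since

$$\int_1^2\frac{4(2-x)}{(1+x)^2}\,dx=2-4\ln\tfrac32<0.62^2,$$

relation (2.8) and Minkowski's inequality give $|e|_T\le|b|+0.62|v|_T$. Thus

$$\tfrac14|v-e|_T^2\le(0.81|v|_T+0.5|b|)^2\le0.99\big(|v|_T^2+\tfrac34b^2\big),$$

and $2I\ge0.01(|v|_T^2+\frac34b^2)$. Finally, $(2P+|b|)^2\le(4\ln2+\frac43)(|v|_T^2+\frac34b^2)$, and $4\ln2+\frac43<5$. □

The next inequality is of the kind called passivity in control theory. See Wen and Arcak [21] for deterministic congestion control, and Bolley, Gentil and Guillin [5] for the differentiation of $\mathcal W_2$ along diffusion equations.

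PROPOSITION 2.3. *For any input, any $\mu_0\in\mathcal P$ and $s\le t$,*

$$\mathcal W_2(\mu_t,\pi)^2-\mathcal W_2(\mu_s,\pi)^2\le\int_s^t\big[2(a-\beta)(m-\psi)-10^{-3}\beta\,\mathcal W_1(\mu_u,\pi)^2\big]\,du.$$

PROOF. By Lemma 2.1 and (2.2), both sides are continuous in $\mu_0$ for $\mathcal W_1$ on sets with bounded third moments. One may therefore assume that $\mu_0$ has a density which is at least $\eta e^{-x}$, for some $\eta>0$.

Fix $t>0$. Given $\mathcal N$, the variable $W(t)$ is one of countably many increasing affine functions of $W(0)$, so $\mu_t$ has no atom. Paths without jumps show that $\mu_t([x,\infty))\ge C^{-1}e^{-Cx}$ for some $C$.

Let $T$ be the nondecreasing map sending $\pi$ to $\mu_t$, and use the notation of Lemma 2.2. The infimum defining $\phi(y)$ is attained at the single point $S(y)$, where $S$ is the continuous nondecreasing map sending $\mu_t$ to $\pi$. The tail bounds give $S(y)=O(1+y)$. Hence $\phi$ is $C^1$ with $\phi'(y)=y-S(y)$, and

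$$\mu_t(\phi')=\pi(v)=m(t)-\psi,\qquad\pi(|v|)=\mathcal W_1(\mu_t,\pi).$$

For every $\mu\in\mathcal P$ one has $\frac12\mathcal W_2(\mu,\pi)^2\ge\mu(\phi)-\pi(V)$, with equality for $\mu=\mu_t$. So, for $s<t$,

$$\tfrac12\mathcal W_2(\mu_t,\pi)^2-\tfrac12\mathcal W_2(\mu_s,\pi)^2\le\int_s^t\mu_u(\Omega_u\phi)\,du.$$

The integrand is continuous in $u$, by dominated convergence. The upper left derivative of $\frac12\mathcal W_2(\mu_\cdot,\pi)^2$ at $t$ is thus at most $\mu_t(\Omega_t\phi)$.

By (2.5) and Fubini's theorem, $\pi(x[V(x)-V(x/2)])=\pi(v)$. It follows that

$$\mu_t(\Omega_t\phi)=(a-\beta)(m-\psi)-\beta\pi(\Theta).$$

Using (2.5) again, then Lemma 2.2 and the Cauchy–Schwarz inequality, one gets

$$\pi(\Theta)=\int_0^\infty yH(y)\int_{y/2}^y\Theta\,dy\ge10^{-3}\int_0^\infty yH(y)\Big(\int_{y/2}^y|v|\Big)^2dy\ge\frac{10^{-3}}\psi\pi(|v|)^2.$$

Since $\psi<2$ and $t\mapsto\mathcal W_2(\mu_t,\pi)$ is continuous, integration proves the proposition. □

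**3. The stochastic model of the network.** There are $J$ nodes and $K$ classes. The entry $A_{jk}$ is $1$ if class $k$ uses node $j$, and $0$ otherwise. When the vector of loads is $u=(u_j)$, class $k$ has parameters

$$a_k(u)=\Big(\tau_k+\sum_jA_{jk}t_j(u_j)\Big)^{-1},\qquad\beta_k(u)=\delta_k+\sum_jA_{jk}d_j(u_j).\tag{3.1}$$

Here $\tau_k,\delta_k>0$. The delay $t_j$ and the loss rate $d_j$ of node $j$ are bounded, Lipschitz and nondecreasing, and they vanish at $0$. This is the form (3.2) of [11], with the additional requirement that a node treats all classes alike.

Let $\sigma(x)=\min(x^+,1)$. A *ramp node* with parameters $c\ge0$, $\ell>0$ and $\theta,\kappa\ge0$ has

$$t_j(u)=\theta\,\sigma\Big(\frac{u-c}\ell\Big),\qquad d_j(u)=\kappa\,\sigma\Big(\frac{u-c}\ell\Big).$$

This is a static version of the linear profile of RED routers (Floyd and Jacobson [9]).

*The finite network.* Class $k$ has $N_k$ connections, and $|N|=\sum_kN_k$. Their throughputs $W^N_{n,k}$ solve (2.1) with independent Poisson processes $\mathcal N_{n,k}$ and input $(a_k,\beta_k)(\overline U^N(t-))$, where

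$$\overline U^N_j=\sum_kA_{jk}\frac{N_k}{|N|}\overline W^N_k,\qquad\overline W_k^N=\frac1{N_k}\sum_nW^N_{n,k}.$$

*The nonlinear process.* When $N_k/|N|\to p_k>0$, the limit obtained in [11] is a family $(W_k)$ in which $W_k$ solves (2.1) with input

$$(a_k,\beta_k)(u(t)),\qquad u_j(t)=\sum_kA_{jk}p_km_k(t),\qquad m_k(t)=\mathbb E(W_k(t)).\tag{3.2}$$

The *state* is the vector of the laws of the $W_k(t)$, an element of $\mathcal P^K$. A *solution* is the corresponding trajectory of states.

Suppose only that the functions $a_k$ and $\beta_k$ are Lipschitz, bounded, and bounded away from $0$. By Lemma 2.1, the means produced by two trial functions $m$ and $m'$ differ at time $t\le T$ by at most $C\int_0^t\|m-m'\|$, where $C$ depends on $T$ and on the initial second moments. Picard's iteration then gives a unique solution from every state. The same estimate shows that it is jointly continuous in time and in the initial state, for $\mathcal W_1$, on sets with bounded third moments.

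Multiplying all the $p_k$, $c$ and $\ell$ by one constant does not change the solutions. The weights $p_k$ will therefore not be normalized in Section 4.

**4. Universality of the nonlinear limiting process.** The construction uses three kinds of classes. Slow *memory* classes store the variables of the differential equation, fast *output* classes reproduce them, and faster *gate* classes compute the vector field.

*Memory.* The first lemma shows that the mean of a slow class, observed in a narrow window, integrates its loss rate for all times.

LEMMA 4.1. *Let $\gamma>0$ and $0<\zeta\le1/25$. There is $\lambda>0$ such that $\nu=\gamma\lambda\le\zeta$ and the following holds. Set $\xi=(m-\psi)/\nu$, and suppose that at all times*

$$1-\zeta\le\frac a\lambda\le1,\qquad\frac14\le\frac\beta\lambda\le2,\qquad\frac\beta\lambda\le\frac45\text{ if }\xi\le-1,\qquad\frac\beta\lambda\ge\frac65\text{ if }\xi\ge2.$$

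*Then the set*

$$\mathcal K_0=\{\mu:\ M_3(\mu)\le64,\ \mathcal W_2(\mu,\pi)\le\zeta,\ -1\le\xi\le2\}$$

*is forward invariant, and it is reached within a time depending only on $\gamma$ and $\zeta$. In this set,*

$$|\gamma\dot\xi-(1-\beta/\lambda)|\le4\zeta.\tag{4.1}$$

PROOF. The bound on $M_3$ is given by (2.4). Once it holds, (2.2) gives $\mathcal W_1(\mu_t,\pi)\ge\mathcal W_2(\mu_t,\pi)^4/68$.

The product $(a-\beta)(m-\psi)$ is nonpositive when $\xi\notin[-1,2]$, and it is at most $4\lambda\nu$ otherwise. By Proposition 2.3, the function $E=\mathcal W_2(\mu_t,\pi)^2\le18$ satisfies, in integrated form,

$$\dot E\le\lambda(8\nu-c_0E^4),\qquad c_0=10^{-3}/(4\cdot68^2).$$

Choose $\lambda$ such that $16\nu\le c_0\zeta^8$. Then $E$ decreases at rate at least $8\lambda\nu$ while $E\ge\zeta^2$. So the bound $E\le\zeta^2$ is reached in a bounded time and is preserved.

This bound implies $|M_2-2|\le\zeta(2\sqrt2+\zeta)\le3\zeta$. Since $\gamma\dot\xi=(a-\beta M_2/2)/\lambda$ by (2.3), relation (4.1) follows. It also implies $|\xi|\le\zeta/\nu$. By (4.1), $\gamma\dot\xi\ge1/25$ when $\xi\le-1$, and $\gamma\dot\xi\le-1/25$ when $\xi\ge2$. The lemma is proved. □

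*Gates.* Define

$$h(x)=2(1+3\sigma(x))^{-1/2}.$$

It is a decreasing diffeomorphism from $[0,1]$ onto $[1,2]$, with $|h'|\le3$. Both $\sigma$ and $h$ act on vectors coordinatewise. A *gate function* on $\mathbb R^D$ is a function

$$g(x)=\Big(1+\sum_{q=1}^D\Big[\chi_q\,\sigma\Big(\frac{x_q-s_q}\omega\Big)+\chi_q'\,\sigma\Big(\frac{h(x_q)-s_q'}\omega\Big)\Big]\Big)^{-1/2},$$

with $\chi_q,\chi_q'\ge0$, $0<\omega\le1$, $0\le s_q\le1-\omega$ and $1\le s_q'\le2$. Note that $g(x)=g(\sigma(x))$. The proof of the next lemma is the duality argument of Cybenko [7], applied to a cone.

LEMMA 4.2. *Every nonnegative continuous function $B$ on $[0,1]^D$ is a uniform limit of combinations of gate functions with positive coefficients.*

PROOF. Otherwise, by the Hahn–Banach theorem, there is a finite signed measure $\Lambda$ with $\Lambda(B)<0$ and $\Lambda(g)\ge0$ for every gate function $g$.

Consider a box $\prod_q[x_q^-,x_q^+]\subset[0,1]^D$. Take $s_q'=h(x_q^-)$ and $\omega$ small. Take $s_q=x_q^+$ if $x_q^+<1$, and $\chi_q=0$ if $x_q^+=1$. When all the other coefficients $\chi_q,\chi_q'$ go to infinity, $g$ decreases to the indicator function of the box.

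So $\Lambda$ is nonnegative on closed boxes, and hence on half-open boxes. Approximating $B$ by step functions gives $\Lambda(B)\ge0$, a contradiction. □

*The network.* A vector field $G$ on a cube is called *inward* if it is Lipschitz and, for each $i$, $G_i$ is positive on the face where $x_i$ is minimal and negative on the face where $x_i$ is maximal. For such a field on $[0,1]^D$, set $\gamma=1/(4\sup\|G\|)$ and extend $G$ to $\mathbb R^D$ by

$$\widetilde G_i(x)=G_i(\sigma(x))+\frac{1-\sigma(x_i+1)-\sigma(x_i-1)}{2\gamma}.$$

PROPOSITION 4.3. *Let $G$ be inward on $[0,1]^D$ and let $\eta>0$. There is a network of ramp nodes, with disjoint groups of classes $\mathcal G_1,\dots,\mathcal G_D$ each containing a proportion at least $(1-\eta)/D$ of the connections. There are also a forward invariant convex set $\mathcal K$ of states, compact for $\mathcal W_1$, and a continuous affine map $\xi:\mathcal K\to[-1,2]^D$, with the following properties.*

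(1) *Every solution enters $\mathcal K$ before a fixed time $T_1$.*

(2) *For every solution starting in $\mathcal K$, one has $\|\dot\xi\|\le2/\gamma$ at all times, and for $t\ge\eta$,*

$$\|\dot\xi(t)-\widetilde G(\xi(t))\|\le\eta,\qquad|m_k(t)-h(\xi_i(t))|\le\eta\quad\text{for }k\in\mathcal G_i.$$

(3) *There is a continuous map $x\mapsto\mu^x$ from $[0,1]^D$ to $\mathcal K$ such that $\xi(\mu^x)=x$.*

PROOF. Take $\zeta=\min(1/25,\gamma\eta/5)$, and take $\lambda$ and $\nu$ from Lemma 4.1. The functions

$$B_i(x)=\tfrac12-2\gamma G_i(\sigma(x))$$

have values in $[0,1]$. By Lemma 4.2 there are finitely many gate functions $g_{in}$ and coefficients $\alpha_{in}>0$ such that

$$\Big|B_i-\sum_n\alpha_{in}g_{in}\Big|\le\zeta\quad\text{on }\mathbb R^D.\tag{4.2}$$

All these quantities are now fixed, and the network depends on one large integer $L$. The symbols $O$ and $o$ refer to $L\to\infty$. They are uniform in time, in the class and in the solution.

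The classes are as follows, with $1\le i\le D$ and $1\le l\le L$.

| Class | Weight $p$ | $\tau$ | $\delta$ |
|---|---|---|---|
| memory $i$ | $1$ | $1/\lambda$ | $\lambda/4$ |
| output $(i,l)$ | $L^{-1/4}$ | $L^{-2}$ | $\psi^2L^2/4$ |
| gate $(i,n,l)$ | $\alpha_{in}L^{-1/2}$ | $L^{-3}$ | $\psi^2L^3$ |

The nodes are as follows. In the last two lines $1\le q\le D$, and $s_q,s_q',\chi_q,\chi_q',\omega$ are the parameters of $g_{in}$.

| One node for each | Classes using it | $c$ | $\ell$ | $\theta$ | $\kappa$ |
|---|---|---|---|---|---|
| $i$ and sign $\pm$ | memory $i$ | $\psi\pm\nu$ | $\nu$ | $0$ | $\lambda/2$ |
| $i$ | memory $i$, all gates $(i,\cdot,\cdot)$ | $0$ | $L^{1/2}$ | $0$ | $\lambda/2$ |
| $(i,l)$ | memory $i$, output $(i,l)$ | $\psi$ | $\nu$ | $3L^{-2}$ | $0$ |
| $(i,n,l)$ and $q$ | gate $(i,n,l)$, memory $q$ | $\psi+\nu s_q$ | $\nu\omega$ | $\chi_qL^{-3}$ | $0$ |
| $(i,n,l)$ and $q$ | gate $(i,n,l)$, output $(q,l)$ | $s_q'L^{-1/4}$ | $\omega L^{-1/4}$ | $\chi_q'L^{-3}$ | $0$ |

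The group $\mathcal G_i$ consists of the outputs $(i,l)$, $1\le l\le L$. Its weight is $L^{3/4}$, while the memory and gate classes have total weight $O(L^{1/2})$. This gives the assertion on proportions.

*Step 1: the invariant set.* Let $m_i$ be the mean of memory $i$ and $\xi_i=(m_i-\psi)/\nu$. The round trip time of this class is $1/\lambda+O(1/L)$, and its loss rate is given by

$$\frac{\beta_i}\lambda=\frac14+\frac12\sigma(\xi_i+1)+\frac12\sigma(\xi_i-1)+\frac12\sigma(Y_i),\tag{4.3}$$

where

$$Y_i=\frac{m_i}{\sqrt L}+\sum_n\alpha_{in}\frac1L\sum_lm_{(i,n,l)}.$$

For large $L$ the hypotheses of Lemma 4.1 hold, whatever the other classes do. The output and gate classes satisfy $a/\beta\le4/\psi^2\le4$, so (2.4) applies to them.

Let $\mathcal K$ be the set of states whose memory laws are in $\mathcal K_0$ and whose other laws satisfy $M_3\le64$. It is forward invariant and satisfies (1). It is compact, and it is convex because $\mathcal W_2(\cdot,\pi)^2$ is convex. For (3), take the translate of $\pi$ by $\nu x_i$ for memory $i$, and the Dirac mass at $0$ for the other classes.

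From now on the solution starts in $\mathcal K$. All means are then at most $4$, and (4.1) gives $\|\dot\xi\|\le2/\gamma$.

*Step 2: the outputs.* Output $(i,l)$ uses one node of the third line and $O(1)$ nodes of the last line. Its round trip time is

$$L^{-2}\big(1+3\sigma(\xi_i+O(L^{-1/4}))+O(L^{-1})\big),$$

and its loss rate is $\psi^2L^2/4$. On the interval $[t-L^{-1/2},t]$, its ratio $a/\beta$ is therefore $h(\xi_i(t))^2/\psi^2+o(1)$, and the integral of $\beta$ goes to infinity. By (2.6),

$$m_{(i,l)}(t)=h(\xi_i(t))+o(1),\qquad t\ge L^{-1/2}.\tag{4.4}$$

*Step 3: the gates.* Gate $(i,n,l)$ has loss rate $\psi^2L^3+O(1)$. Its round trip time is

$$L^{-3}\Big(1+\sum_q\Big[\chi_q\sigma\Big(\frac{\xi_q-s_q}\omega+O(L^{-1/2})\Big)+\chi_q'\sigma\Big(\frac{m_{(q,l)}-s_q'}\omega+O(L^{-1/4})\Big)\Big]\Big).$$

For $t\ge2L^{-1/2}$, relation (4.4) shows that its ratio $a/\beta$ is $g_{in}(\xi(t))^2/\psi^2+o(1)$ on $[t-L^{-1/2},t]$. By (2.6) again,

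$$m_{(i,n,l)}(t)=g_{in}(\xi(t))+o(1).$$

*Step 4: the feedback.* Step 3 and (4.2) give $|\sigma(Y_i)-B_i(\xi)|\le\zeta+o(1)$ for $t\ge2L^{-1/2}$. If $\sigma(Y_i)$ is replaced by $B_i(\xi)$ in (4.3), then $1-\beta_i/\lambda$ becomes exactly $\gamma\widetilde G_i(\xi)$. By (4.1),

$$\gamma|\dot\xi_i-\widetilde G_i(\xi)|\le4\zeta+\zeta/2+o(1)\le\gamma\eta$$

for large $L$. Together with (4.4), this proves (2). □

The proof is unchanged if each $t_j$ and $d_j$ is replaced by a Lipschitz function which exceeds it by an amount between $0$ and $L^{-4}$. The node functions can therefore also be taken smooth and strictly increasing.

Let $F$ be inward on $Q=[1,2]^D$. An *$\varepsilon$-solution* of $F$ is a $C^1$ path $y$ in $Q$ such that $\|\dot y-F(y)\|\le\varepsilon$. The following theorem is the main result.

THEOREM 4.4. *Let $F$ be inward on $Q$ and let $\varepsilon>0$. There is a network of ramp nodes, with disjoint groups of classes $\mathcal G_1,\dots,\mathcal G_D$ each containing a proportion at least $(1-\varepsilon)/D$ of the connections, and there is a time $T_0$, such that:*

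(1) *For every initial state in $\mathcal P^K$, there is an $\varepsilon$-solution $y$ of $F$ on $[T_0,\infty)$ with*

$$|m_k(t)-y_i(t)|\le\varepsilon,\qquad t\ge T_0,\quad k\in\mathcal G_i,\quad1\le i\le D.$$

(2) *For every $y_0\in Q$, there is an initial state for which this holds on $[0,\infty)$, with $\|y(0)-y_0\|\le\varepsilon$.*

PROOF. The field $G_i(x)=F_i(h(x))/h'(x_i)$ is inward on $[0,1]^D$. Let $g_0>0$ be a lower bound for $|G_i|$ on the faces $\{x_i=0\}$ and $\{x_i=1\}$, for all $i$. Apply Proposition 4.3 with $\eta<g_0/2$ small.

After time $T_1+\eta$, one has $\dot\xi_i\ge g_0/2$ when $\xi_i\le0$, and $\dot\xi_i\le-g_0/2$ when $\xi_i\ge1$. So $\xi$ remains in $[0,1]^D$ after $T_0=T_1+\eta+2/g_0$. The path $y=h(\xi)$ then satisfies $\|\dot y-F(y)\|\le3\eta$, which gives (1).

For (2), choose $x$ within $2\eta/\gamma$ of $h^{-1}(y_0)$ and at distance at least $2\eta/\gamma$ from the boundary of $[0,1]^D$. Take as initial state the state reached at time $\eta$ from $\mu^x$. Then $\xi$ starts in $[0,1]^D$ and stays there, and $\|y(0)-y_0\|\le12\eta/\gamma$. □

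Any Lipschitz vector field on a compact set can be rescaled into the interior of $Q$ and extended to an inward field. The assumption on $F$ is therefore only a normalization.

*Cycles and chaos.* The approximation yields exact statements about the nonlinear process.

COROLLARY 4.5. (1) *Suppose that $F$ is $C^1$ and has a hyperbolic attracting periodic orbit $\mathcal O$ in the interior of $Q$. The network of Theorem 4.4 can be chosen to have a nonconstant periodic solution whose path $y$ stays within $\varepsilon$ of $\mathcal O$.*

(2) *There is a network of ramp nodes whose nonlinear process has a return map with a compact invariant set on which it is semiconjugate to the full shift on two symbols. The symbol at each return is determined by the mean throughputs of the groups.*

PROOF. Let $G$ be $C^1$ and inward, let $\Pi$ be a hyperplane, and let $\Sigma\subset\Pi\cap(0,1)^D$ be compact. Suppose that the orbit of each $x\in\Sigma$ returns transversally to $\Pi$ at a point $R(x)$, at a time $\vartheta(x)>0$ which is continuous in $x$. Set $\mathcal K_\Sigma=\mathcal K\cap\xi^{-1}(\Sigma)$.

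By Proposition 4.3(2) and Gronwall's lemma, for a solution starting in $\mathcal K_\Sigma$, the path $\xi$ is within $O(\eta)$ of the orbit of $x=\xi(0)$ on bounded time intervals. After time $\eta$ the same holds for the derivatives. For small $\eta$, the path $\xi$ thus crosses $\Pi$ exactly once, transversally, in a fixed small interval around $\vartheta(x)$. The state at the crossing defines a continuous map $\mathcal R:\mathcal K_\Sigma\to\mathcal K\cap\xi^{-1}(\Pi)$, and

$$\|\xi(\mathcal R\mu)-R(\xi(\mu))\|=O(\eta).\tag{4.5}$$

For (1), take $G$ as in the proof of Theorem 4.4. Let $\Sigma$ be a small ball for an adapted norm, centered on $h^{-1}(\mathcal O)$ and transversal to it, which $R$ maps into its relative interior. By (4.5), $\mathcal R$ maps the nonempty compact convex set $\mathcal K_\Sigma$ into itself. Schauder's theorem gives a fixed point, and hence the periodic solution.

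For (2), take $D=3$ and let $G$ contain a suspension of Smale's horseshoe [17]. There is then a rectangle in $\Pi$, with affine coordinates $(s_1,s_2)\in[0,1]^2$, containing two disjoint closed vertical strips $\Sigma_0$ and $\Sigma_1$ with the following property. The map $R$ sends each strip into $\{0<s_2<1\}$, one of its vertical edges into $\{s_1<0\}$ and the other into $\{s_1>1\}$. Take $\Sigma=\Sigma_0\cup\Sigma_1$. By (4.5), these strict inequalities persist for $\mathcal R$.

Call a continuous path in $\mathcal K$ a *crossing* if its image under $\xi$ lies in the rectangle and joins the two vertical sides. A crossing exists by Proposition 4.3(3). For $e=0,1$, every crossing has a subpath in $\mathcal K_{\Sigma_e}$ whose image under $\mathcal R$ is again a crossing. This is the argument of Kennedy and Yorke [14]. By nested intervals, for every binary sequence $(e_n)$ there is a state $\mu$ such that $\mathcal R^n\mu\in\mathcal K_{\Sigma_{e_n}}$ for all $n$.

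The states whose iterates all remain in $\mathcal K_\Sigma$ form a compact invariant set, on which the itinerary is a continuous surjection onto $\{0,1\}^{\mathbb N}$. Finally, $h(\Sigma_0)$ and $h(\Sigma_1)$ are at positive distance, so for small $\eta$ the mean throughputs distinguish them. □

**5. Finite networks on exponential time scales.** The limit theorem of [11] concerns bounded time intervals. Since Theorem 4.4 holds for all initial states, it can be applied repeatedly along the path of a finite network. The weights $p_k$ are normalized in this section.

THEOREM 5.1. *Fix a network, $T>0$ and $\varepsilon>0$. There are $c,C>0$ such that the following holds whenever $\|N/|N|-p\|\le c$, for any initial state. With probability at least $1-Ce^{-c|N|}$, for every integer $s\in[1,e^{c|N|}]$ there is a solution of* (3.2) *whose means satisfy*

$$|\overline W_k^N(s+t)-m_k(t)|\le\varepsilon,\qquad0\le t\le T,\quad1\le k\le K.$$

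PROOF. By the Markov property and a union bound, it is enough to treat $s=1$ uniformly in the initial state, and then to decrease $c$. Let $a_k\le\bar a$ and $\underline\beta\le\beta_k\le\bar\beta$. An event is called *negligible* if its probability is at most $Ce^{-c|N|}$ for some $c,C>0$ not depending on the initial state.

*A bound at time 1.* Consider one connection $W$, and let $I_i=(2^{-i/2},2^{-(i-1)/2}]$ for $i\ge1$. For $x\ge2\bar a$, let $E_x$ be the event that, for every $i$, its Poisson process has at least two points in $[0,\underline\beta2^{i-2}x]\times I_i$. The mean number of these points is proportional to $2^{i/2}x$, so the probability that $E_x$ fails decays exponentially in $x$.

On $E_x$, if $W\le2^ix$ at the beginning of $I_i$, then $W\le2^{i-1}x$ at its end. Indeed, either $W\le2^{i-2}x$ at some time of $I_i$, or both points cause a jump. In both cases $W\le2^{i-2}x+\bar a$ at the end. The premise holds for large $i$, so $W(1)\le x$.

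Consequently $W^N_{n,k}(1)\le Z_{n,k}$, where the $Z_{n,k}$ are i.i.d. copies of a variable $Z$ with an exponential tail, determined by the Poisson processes before time $1$.

Let $\eta>0$, and choose $R$ such that $\mathbb E((Z+\bar aT)\mathbf 1_{\{Z>R\}})\le\eta/2$. By Cramér's bound, outside a negligible event, for all $k$,

$$\frac1{N_k}\sum_n(Z_{n,k}+\bar aT)\mathbf 1_{\{Z_{n,k}>R\}}\le\eta,\qquad\frac1{N_k}\sum_n(Z_{n,k}\wedge R+\bar aT)^2\le C_1,\tag{5.1}$$

where $C_1=\mathbb E((Z+\bar aT)^2)+1$ does not depend on $R$.

*Coupling.* Condition on the past at time $1$, assume (5.1), and take this time as the origin. Let $(m_k)$ be the means of the solution of (3.2) starting from the empirical laws of the variables $W^N_{n,k}\wedge R$. Let $V_{n,k}$ solve (2.1) with the input of class $k$ in this solution, the initial value $W^N_{n,k}\wedge R$ and the Poisson process $\mathcal N_{n,k}$.

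These processes are independent and bounded by $R+\bar aT$, and their class averages $\overline V_k$ have mean $m_k$. The function $m_k$ is Lipschitz with constant $\bar a+\bar\beta C_1$, and $\overline V_k(t)-\bar at$ is nonincreasing. Hoeffding's inequality on a finite grid therefore gives $\sup_{[0,T]}\|\overline V-m\|\le\eta$ outside a negligible event. Define

$$\Delta(t)=\sum_k\frac1{N_k}\sum_{n:Z_{n,k}\le R}|W^N_{n,k}(t)-V_{n,k}(t)|.$$

Then $\Delta(0)=0$, and $\|\overline W^N-m\|\le\Delta+2\eta$ by (5.1). If $\|N/|N|-p\|\le\eta$, Lemma 2.1 and the second bound in (5.1) give

$$\Delta(t)\le C_2\int_0^t(\Delta(u)+\eta)\,du+\mathcal M(t),$$

where $C_2$ depends neither on $R$ nor on $\eta$.

Here $\mathcal M$ is a compensated sum of jumps of size $O(1/|N|)$, occurring at total rate $O(|N|)$, with constants depending on $R$. By the exponential martingale inequality, $\sup_{[0,T]}|\mathcal M|\le\eta$ outside a negligible event. Gronwall's lemma gives $\Delta\le C_3\eta$, with $C_3$ independent of $\eta$. It remains to take $\eta$ small. □

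Applying this theorem with horizon $T_0+T+1$ gives the following.

COROLLARY 5.2. *Consider the network of Theorem 4.4 and let $T>0$. There are $c,C>0$ such that, if $\|N/|N|-p\|\le c$, the following holds for any initial state with probability at least $1-Ce^{-c|N|}$. On every interval of length $T$ contained in $[T_0+1,e^{c|N|}]$, there is an $\varepsilon$-solution $y$ of $F$ such that $|\overline W^N_k-y_i|\le2\varepsilon$ for all $i$ and all $k\in\mathcal G_i$.*

For example, let $F$ be a planar field with a single zero, which is a source, and a cycle attracting all other points. For small $\varepsilon$, all the equilibria of the network give the groups nearly the same throughputs, those of the zero of $F$. Yet a finite network which is near the cycle after time $T_0+1$ keeps oscillating around it for an exponentially long time.

**6. Fixed points and the topology of the network.** The setting of this section is that of [12]. The matrix $A$ has arbitrary nonnegative entries and no zero column, and the route of class $k$ is $\{j:A_{jk}>0\}$. The $a_k$ are constant. Each $\beta_k$ is a positive, continuous, nondecreasing function of the loads on the route of $k$.

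By Theorem 6.1 of [11], the equilibria correspond to the solutions of

$$x_k=p_k\psi\sqrt{a_k/\beta_k(Ax)},\qquad1\le k\le K.\tag{6.1}$$

Other multiplicative factors only change the constants in this equation. A solution exists by Brouwer's theorem.

THEOREM 6.1. *Equation* (6.1) *has a unique solution for all such loss rates if and only if*

$$\det(A_{j(k),l})_{k,l\in S}\ge0\tag{6.2}$$

*for every set $S$ of classes and every choice of a node $j(k)$ on the route of each $k\in S$.*

*If this condition fails, there are bounded Lipschitz loss rates with two equilibria which are asymptotically stable for $\mathcal W_1$. There are also strictly increasing loss rates with at least two equilibria.*

PROOF. Assume (6.2), and let $x\ne x'$ be two solutions. Put $v=x-x'$ and $S=\{k:v_k\ne0\}$. By monotonicity, each $k\in S$ has a node $j(k)$ on its route such that $v_k(Av)_{j(k)}<0$.

The matrix $B$ in (6.2) then satisfies $(B+\Xi)v_S=0$ for a positive diagonal matrix $\Xi$. But all principal minors of $B$ are nonnegative, so $\det(B+\Xi)\ge\det\Xi>0$. This is a contradiction.

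Conversely, if $\det B<0$, then $B$ has a negative eigenvalue. Extend a real eigenvector by $0$ outside $S$, to get $v\ne0$ such that $v_k(Av)_{j(k)}<0$ whenever $v_k\ne0$. Choose positive vectors with $x-x'=v$.

Equation (6.1) prescribes the values of $\beta_k$ at $Ax$ and at $Ax'$. If $v_k=0$ they are equal, and $\beta_k$ is taken constant. Otherwise they are ordered like $(Ax)_{j(k)}$ and $(Ax')_{j(k)}$. One can then take for $\beta_k$ a bounded Lipschitz nondecreasing function of $u_{j(k)}$ which is constant near both of these points.

Start close to one of the two equilibria, and run (2.1) with the constant inputs of this equilibrium. By Lemma 2.1, the $\mathcal W_1$ distance of each class to its equilibrium law does not increase. The loads therefore stay in the region where the loss rates are constant, and this process solves (3.2). It converges by (2.6).

Finally, add $\eta\sum_jA_{jk}u_j/(1+u_j)$ to $\beta_k$. For small $\eta$, the right-hand side of (6.1) maps two small disjoint cubes around $x$ and $x'$ into themselves. Each of them contains a solution. □

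Condition (6.2) says that every square submatrix of $A$ is either singular or sign-nonsingular. The same condition, with the same use of principal minors, excludes multiple equilibria of chemical reaction systems in Banaji, Donnell and Baigent [3].

*Routes with at most two nodes.* Suppose that the entries of $A$ are $0$ or $1$ and that each route has at most two nodes. If $k\mapsto j(k)$ is not injective, the determinant in (6.2) vanishes. Otherwise the matrix is the identity plus a nonnegative matrix with column sums at most $1$, so it has no negative eigenvalue. The equilibrium is thus unique for every such network.

*One congestion signal.* Suppose that $a_k/\beta_k$ is a nonincreasing function of $q_k=\sum_jA_{jk}f_j(u_j)$, with nondecreasing functions $f_j$. This includes (3.1) when the ratio of loss to delay is the same constant at all nodes. The convexity argument of [13] then gives uniqueness on every topology. Indeed, two solutions satisfy

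$$\sum_k(x_k-x_k')(q_k-q_k')=\sum_j(u_j-u_j')(f_j(u_j)-f_j(u_j'))\ge0,$$

while each term on the left with $x_k\ne x_k'$ is negative. The presence of two distinct signals is therefore essential for the multiple equilibria allowed by Theorem 4.4.

*A line of three nodes.* Let classes $0$, $1$ and $2$ have routes $\{1,2,3\}$, $\{1,2\}$ and $\{2,3\}$. With $j(0)=2$, $j(1)=1$ and $j(2)=3$, the determinant in (6.2) is $-1$. The conjecture of [12] is therefore false.

Three-link examples with two different protocols are due to Tang et al. [19]. Here is one with a single protocol, within the model (3.1). Take

$$p=(\tfrac12,\tfrac14,\tfrac14),\qquad\tau=(1,7,7),\qquad\delta=(14,1,1),$$

and measure loads in units of $\psi/(4\sqrt{56})$. Node $2$ causes no loss, and its delay rises from $0$ to $7$ between the loads $5$ and $5.3$. Nodes $1$ and $3$ cause no delay, and their loss rate rises from $0$ to $7$ between the loads $3.5$ and $3.7$. The following are two equilibria.

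| $(x_0,x_1,x_2)$ | $u_1=u_3$ | $u_2$ | Round trip times | Loss rates |
|---|---|---|---|---|
| $(2\sqrt2,1,1)$ | $\approx3.83$ | $\approx4.83$ | $(1,7,7)$ | $(28,8,8)$ |
| $(\sqrt2,2,2)$ | $\approx3.41$ | $\approx5.41$ | $(8,14,14)$ | $(14,1,1)$ |

The node functions are constant near both load vectors, so both equilibria are asymptotically stable, as in the proof of Theorem 6.1. The mean throughput of every class differs by a factor $2$ between them.

A finite network started from independent samples of either equilibrium consists of independent stationary connections, until a load leaves the region where the node functions are constant. By Cramér's bound on a time grid, as in Section 5, this takes a time exponential in $|N|$ with probability tending to $1$.
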